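# Exact logarithmic laws for the Loschmidt echo and entanglement entropy after double local quenches in a critical Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two critical transverse Ising chains that are joined while the field at one site is suddenly changed. For a lattice of $L$ spins we determine, with proof, the coefficient of $\log L$ in the entanglement entropy at every time of order $L$. The result holds for any macroscopic positions of the two quenches and of the cut, and after any number of partial reflections. At a revival, band curvature leaves exactly two thirds of the change that a linear dispersion would give. For the Loschmidt echo we prove an upper bound at all these times and, when the field is increased, the exact exponent at typical times. For a softened echo we obtain the exact exponent at all these times.

## I. Introduction

The Loschmidt echo (LE) and the entanglement entropy (EE) are two standard probes of a many-body system out of equilibrium. If the ground state $|\psi_0\rangle$ of $H_0$ evolves with $H_f$ into $|\psi(t)\rangle$, they are

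$$
\mathcal L(t)=|\langle\psi_0|\psi(t)\rangle|^2,\qquad S(t)=-\mathrm{Tr}\,\rho_A(t)\log\rho_A(t), \tag{1}
$$

where $\rho_A$ is the reduced density matrix of a subsystem $A$.

At a critical point, even a local quench makes $S$ and $-\log\mathcal L$ grow logarithmically. When two chains of central charge $c$ are joined, conformal field theory (CFT) gives $S\simeq\frac c3\log t$ and $-\log\mathcal L\simeq\frac c4\log t$, with periodic revivals in a finite system [2,3]. If the joining bond is a defect, the entropy is governed by an effective central charge [4–7], the same function of the transmission amplitude as in equilibrium [8,9]. In those works the defect lies at the junction. Double quenches have been treated in CFT without a partially reflecting defect [10]. For the echo, a local change of scattering produces the power law of the Fermi-edge singularity [11,12], whose delayed effect at a distant point is studied in Ref. [13].

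Rajak and Divakaran [1] combined the joining of two Ising chains ($J$-quench) with a change of the field at a distant site ($h$-quench). They found new time scales numerically and attributed them to quasiparticles reflected at that site. Their argument locates the features of LE and EE case by case, but it does not give their size.

In this paper we solve the critical problem at leading logarithmic order, directly on the lattice. One finite-matrix formula gives every plateau of the EE and every crossover between plateaus. It shows that partial reflection enters through an effective central charge evaluated at a new argument, which is $\sqrt{1-r^4}$ after the first reflection of amplitude $r$. It also contains a lattice effect that is absent from CFT, even for a single quench. As far as we know, these results are new. The use of trace moments and the Mellin transform goes back to Landau and Widom [14], and a related moment method bounds ground-state overlaps in Ref. [15].

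Section II defines the model and the quasiparticle dynamics. Section III states the theorems and applies them to the geometries of Ref. [1]. Section IV compares the two quenches, and Section V concludes. The proofs are in three appendices.

## II. Model

### A. Free-fermion form

The Hamiltonian of the open chain is

$$
H=-\sum_{n=1}^{L-1}J_n\sigma^x_n\sigma^x_{n+1}-\sum_{n=1}^Lh_n\sigma^z_n .
$$

In $H_0$ all couplings equal $1$ except $J_{L_1}=0$. In $H_f$ all equal $1$ except $h_{L'}=\lambda=1+\delta>0$. Subsystem $A$ consists of the first $L_A$ spins and $B$ is its complement. We take

$$
L'=\lfloor x_1L\rfloor,\qquad L_1=\lfloor x_2L\rfloor,\qquad L_A=\lfloor x_3L\rfloor,
$$

with fixed $x_i\in(0,1)$ and $x_1\ne x_2$.

The Jordan–Wigner transformation gives $H=\sum a_m\mathsf h_{mn}a_n$ in terms of $2L$ Majorana operators, where

$$
(\mathsf h\psi)_m=\frac{w_m\psi_{m+1}-w_{m-1}\psi_{m-1}}{2i},\qquad w_{2n-1}=h_n,\quad w_{2n}=J_n. \tag{2}
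$$

From now on $\mathsf h$ and $\mathsf h_0$ belong to $H_f$ and $H_0$. Put

$$
\Sigma=\operatorname{sgn}\mathsf h,\qquad \Sigma_0=\operatorname{sgn}\mathsf h_0,\qquad U=e^{-4it\mathsf h},\qquad \Sigma(t)=U\Sigma_0U^* .
$$

The Majorana correlation matrix at time $t$ is $1+\Sigma(t)$. Let $Z$ equal $+1$ on $A$ and $-1$ on $B$. The usual formula for Gaussian states [16] can be written

$$
S=\tfrac14\mathrm{Tr}\,E(\mathcal C^*\mathcal C),\qquad \mathcal C=\tfrac12[Z,\Sigma(t)]. \tag{3}
$$

Here $E(x)$ is the binary entropy of the probability $(1+\sqrt{1-x})/2$.

Let $\mathcal N_0$ count the quasiparticles of $H_0$. For $0\le\mu<1$ we define a softened echo,

$$
\mathcal L_\mu(t)=\langle\psi(t)|\mu^{\mathcal N_0}|\psi(t)\rangle=\det\big[1-(1-\mu^2)\Xi^2\big]^{1/4},\qquad \Xi=\tfrac12\big(\Sigma_0-\Sigma(t)\big), \tag{4}
$$

so that $\mathcal L_0=\mathcal L$. The determinant follows from the Bloch–Messiah normal form [17]. A pair of modes excited with probability $p$ contributes a factor $1-(1-\mu^2)p$ and a fourfold eigenvalue $p$ of $\Xi^2$. A fully occupied mode contributes $\mu$ and a twofold eigenvalue $1$.

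### B. Semiclassical theory of quasiparticles

The waves $e^{iqm}$ and $(-1)^me^{-iqm}$ have energy $\sin q$. At small $q$ they move right and left at two spins per unit time, so the natural time variable is $\tau=2t/L$.

At $q=0$ a solution has the form $\psi_m=\alpha+(-1)^m\beta$. By Eq. (2), crossing the site $L'$ multiplies $\alpha-\beta$ by $\lambda$ and divides $\alpha+\beta$ by $\lambda$. The outgoing (right-moving, left-moving) amplitudes are therefore obtained from the incoming ones by

$$
\mathrm{Rot}(\varphi)=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix},\qquad r:=\sin\varphi=\frac{\lambda^2-1}{\lambda^2+1},\qquad |\varphi|<\frac\pi2 . \tag{5}
$$

The conditions $\psi_0=\psi_{2L+1}=0$ give reflection amplitudes $-1$ at the left end and $+1$ at the right end. The open bond of $H_0$ thus scatters with $\mathrm{Rot}(\pi/2)$. We write $R(x)$ and $R^0(x)$ for these scattering matrices of $H_f$ and $H_0$, setting them to $1$ at all other points $x\in[0,1]$.

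Let $e_{x,\pm}$ be orthonormal vectors representing a front that has just left $x$ in the direction $\pm$. At an end of the chain there is only one direction. Let $\mathcal K_x$ be their span at $x$, and let $\mathcal K$ be the space of finite combinations of all of them. We need three kinds of operators on $\mathcal K$.

1. The **propagator** $\mathcal U_\tau$ moves fronts at unit speed and applies $R(x)$ whenever they reach $x$. It is orthogonal, and each $\mathcal U_\tau e_{x,\pm}$ is a finite sum over paths.

2. The **quench matrix** is $M=R(R^0)^{-1}$. It equals $\mathrm{Rot}(\varphi)$ on $\mathcal K_{x_1}$, $\mathrm{Rot}(-\pi/2)$ on $\mathcal K_{x_2}$, and $1$ elsewhere. We set $M_\tau=\mathcal U_\tau M\mathcal U_\tau^{-1}$. The planes $\mathcal U_\tau\mathcal K_{x_1}$ and $\mathcal U_\tau\mathcal K_{x_2}$ are the pairs called $QP^1$ and $QP^2$ in Ref. [1].

3. The **side operator** $Z_+$ is $+1$ on fronts that lie in $A$ an instant later, and $-1$ on the others. Similarly, $Z_-$ records the side an instant earlier. The two agree except on $\mathcal K_{x_3}$, where $Z_-=-R(x_3)Z_+R(x_3)^{-1}$.

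## III. Loschmidt echo and entanglement entropy for the critical chain

### A. General geometry

Fix $\tau>0$. To resolve the neighbourhood of a revival, let

$$
t=\frac{\tau L}2+s_L,\qquad s_L=o(L),\qquad \frac{\log(1+|s_L|)}{\log L}\to\gamma\in[0,1],
$$

where $s_L$ has a fixed sign. Define the weights

$$
p_0=1-\max(\gamma,\tfrac13),\qquad
p_+=\begin{cases}\max\big(0,\tfrac{3\gamma-1}2\big),&s_L>0,\\0,&s_L\le0,\end{cases}\qquad p_-=1-p_0-p_+ . \tag{6}
$$

The entropy involves the even function

$$
F(z)=\frac1{4\pi}\int_{-\infty}^\infty E\big(z^2\operatorname{sech}^2\pi\xi\big)\,d\xi,\qquad F(0)=0,\quad F(1)=\frac1{24}. \tag{7}
$$

The quantity $12F(z)$ is the known effective central charge of an Ising defect with transmission amplitude $z$ [9]. Write $\mathfrak F(X,X')=\operatorname{tr}F\big(\tfrac12(X-X')\big)$. Below, $X-X'$ always has finite rank.

**Theorem 1.** As $L\to\infty$,

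$$
\frac{S(t)}{\log L}\to p_0C_0+p_+C_++p_-C_-, \tag{8}
$$

where

$$
C_0=\mathfrak F(Z_+,M_\tau^{-1}Z_-M_\tau),\qquad
C_\pm=\mathfrak F(Z_+,Z_-)+\mathfrak F(Z_\pm,M_\tau^{-1}Z_\pm M_\tau).
$$

For an orthogonal operator $O$ with eigenvalues $e^{i\vartheta_j}$, $|\vartheta_j|\le\pi$, put

$$
a_\mu(O)=\frac1{2\pi^2}\sum_j\arcsin^2\Big(\sqrt{1-\mu^2}\,\sin\frac{\vartheta_j}2\Big),\qquad\text{so that}\quad a_0(O)=\frac1{8\pi^2}\sum_j\vartheta_j^2 .
$$

**Theorem 2.** Let $\alpha_\mu=p_0\,a_\mu(M^{-1}M_\tau)+2(1-p_0)\,a_\mu(M)$.

(a) For $0<\mu<1$, $\mathcal L_\mu(t)=L^{-\alpha_\mu+o(1)}$.

(b) The Loschmidt echo satisfies $\mathcal L(t)\le L^{-\alpha_0+o(1)}$.

(c) If $\delta\ge0$, then for every $\tau_0<\infty$,

$$
\int_0^{\tau_0}\Big|\frac{-\log\mathcal L(\tau L/2)}{\log L}-\bar\alpha\Big|\,d\tau\to0,\qquad \bar\alpha=2a_0(M)=\frac18+\frac{\varphi^2}{2\pi^2}. \tag{9}
$$

These theorems give a general rule for the time scales. Call $\tau$ an *arrival time* if $\mathcal V_\tau=\mathcal U_\tau(\mathcal K_{x_1}\oplus\mathcal K_{x_2})$ is not orthogonal to $\mathcal K_{x_3}$. Such times form a discrete set, and at all other times $C_0=C_+=C_-$. This common value depends only on the compression of $Z_+$ to $\mathcal V_\tau$, which is constant in the moving basis between arrivals. The coefficient of $\log L$ is therefore a sequence of plateaus. At an arrival time, $C_-$ and $C_+$ are the plateaus before and after it.

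Likewise, $\alpha_\mu=2a_\mu(M)$ unless $\mathcal V_\tau$ overlaps $\mathcal K_{x_1}\oplus\mathcal K_{x_2}$.

The weights have a simple meaning. The logarithm counts momentum scales $q=L^{-\kappa}$ with $0<\kappa<1$. A packet at scale $q$ has width $1/q$ and is displaced from the ideal front by about $4s_L-2tq^2$. The fractions of scales lying on, ahead of and behind that front are $p_0$, $p_+$ and $p_-$. The threshold $L^{1/3}$ is the familiar width of a lattice front [18].

### B. LE and EE for a single quench with $L_1=L_2$

Take $\delta=0$ and $x_2=x_3=\frac12$, so the two chains have equal length. The plateau is $4F(1)=1/6=c/3$, and $\bar\alpha=1/8=c/4$, as in Ref. [3].

At the first revival, $\tau=1$, the propagator acts on $\mathcal K_{x_2}$ as $\mathrm{Rot}(\pi/2)$. Hence $M_\tau=M$ and $C_0=0$. A linear dispersion would return the system to its initial state. On the lattice, for $s_L=O(L^{1/3})$,

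$$
S=\big(\tfrac1{18}+o(1)\big)\log L,\qquad \mathcal L\le L^{-1/24+o(1)}. \tag{10}
$$

Ref. [3] noted that band curvature spoils the periodicity after many oscillations. Equation (10) shows that it already changes the leading logarithm at the first revival.

### C. EE for $L'<L_1=L_A$

Let $d=x_2-x_1>0$ and $x_3=x_2$. Assume that $2d<\tau_m:=\min(x_1+x_2,\,2-2x_2)$. The only arrival times in $(0,\tau_m)$ are then $d$ and $2d$, which are the times $t'/2$ and $t'$ of Ref. [1]. Throughout this interval $\mathcal U_\tau\mathcal K_{x_1}$ is invariant under $Z_\pm$, so the two pairs contribute separately.

Consider a pair with rotation angle $\theta$. Suppose one member lies in $B$, and the other has weight $p$ in $A$, along a unit vector $a$. The relevant part of $\frac12(Z_+-M_\tau^{-1}Z_+M_\tau)$ is the difference of the projections on $a$ and $M_\tau^{-1}a$. These two vectors have overlap $1-p+p\cos\theta$, so the pair contributes

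$$
2F\Big(\sqrt{1-(1-p+p\cos\theta)^2}\Big).
$$

The pair $QP^1$ contributes nothing before $\tau=d$, and afterwards has $p=1$. For $QP^2$, the weight $p$ falls from $1$ to $1-r^2$ at $\tau=2d$. Adding $\mathfrak F(Z_+,Z_-)=1/12$ gives

$$
\frac S{\log L}\to\begin{cases}
\frac16,&0<\tau<d,\\[2pt]
\frac16+2F(r),&d<\tau<2d,\\[2pt]
\frac1{12}+2F(r)+2F(\sqrt{1-r^4}),&2d<\tau<\tau_m.
\end{cases} \tag{11}
$$

At $\tau=2d$ the left-moving member of $QP^2$ has become $u=\cos\varphi\,a-r\,e_{x_2,+}$, while its partner $b$ lies in $B$. On the span of $a$, $e_{x_2,+}$ and $b$,

$$
\tfrac12(Z_+-M_\tau^{-1}Z_-M_\tau)=|a\rangle\langle a|+|u\rangle\langle u|-1,
$$

with eigenvalues $-1$ and $\pm\cos\varphi$. The vector $e_{x_2,-}$ adds an eigenvalue $1$. Therefore

$$
C_0=\tfrac1{12}+2F(r)+2F(\sqrt{1-r^2}). \tag{12}
$$

Measured from the preceding plateau, the drop at $t'$ is thus $\frac43[F(1)-F(\sqrt{1-r^2})]$, whereas the lasting drop is $2[F(1)-F(\sqrt{1-r^4})]$.

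The function $E$ is concave, since $E'(x)=\operatorname{artanh}(\nu)/(2\nu)$ with $\nu=\sqrt{1-x}$. So $F(\sqrt x)$ is concave, and

$$
F(1)-F(\sqrt{1-r^4})\le r^2\big[F(1)-F(\sqrt{1-r^2})\big].
$$

It follows that for $0<r^2<2/3$ the entropy at $t'$ lies strictly below both neighbouring plateaus. This range includes $\delta=1$, where $r=3/5$. A fall at $t'$ followed by a partial recovery is what Ref. [1] observed at criticality.

### D. Revivals of the echo

Let $x_1<x_2$, with $1,x_1,x_2$ rationally independent so that unrelated returns never coincide. Write

$$
a_0(M^{-1}M_\tau)=\bar\alpha-\frac{g}{2\pi^2}.
$$

At the centre of a revival, $\alpha_0=\bar\alpha-g/(3\pi^2)$.

To find $g$, consider rotations by the same angle $\theta$ in two planes with oriented principal angles $\beta_1,\beta_2$. In the two $SU(2)$ factors of $SO(4)$, their axes make angles $\beta_1\pm\beta_2$. Their quotient therefore has eigenphases $\pm(\omega_+\pm\omega_-)$, where

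$$
\cos\omega_\pm=\cos^2\tfrac\theta2+\sin^2\tfrac\theta2\cos(\beta_1\pm\beta_2).
$$

It contributes $(\omega_+^2+\omega_-^2)/2\pi^2$ to $a_0$. The return paths give the following overlaps.

- At $\tau=2d$, one member of $QP^2$ returns with amplitude $-r$, so $(\cos\beta_1,\cos\beta_2)=(|r|,0)$.
- At $\tau=2-2x_1$, both members of $QP^2$ return with amplitude $-r$, giving $(|r|,|r|)$.
- At $\tau=2x_1$ and at $\tau=2-2x_1$, one member of $QP^1$ returns in full, giving $(1,0)$.

At $\tau=d$ each pair reaches the source of the other. This gives two three-dimensional blocks, each a product of rotations by $\varphi$ and $\pi/2$ about perpendicular axes. The resulting angle $\Theta$ obeys $\cos\frac\Theta2=\cos\frac\varphi2/\sqrt2$.

With $\omega=\arccos(\cos^2\frac\varphi2)$, and the times named as in Ref. [1], we obtain:

| Time | $\tau$ | $g$ | $g$ for small $\delta$ |
|---|---|---|---|
| $t'/2$ | $d$ | $\frac{\pi^2}4+\varphi^2-\Theta^2$ | $(1-\frac\pi4)\delta^2$ |
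| $t'$ | $2d$ | $\frac{\pi^2}4-\omega^2-\arccos^2(\sin^2\frac\varphi2)$ | $(\frac\pi4-\frac12)\delta^2$ |
| $t_1$ | $2x_1$ | $\varphi^2-2\omega^2$ | $\delta^4/24$ |
| $t''$ | $2-2x_1$ | $\frac{\pi^2}4-\arccos^2(r^2)+\varphi^2-2\omega^2$ | $\pi\delta^2$ |

These values give the $\mu\to0$ limit of the exact exponents of $\mathcal L_\mu$, and they bound $\mathcal L$ from above. The first line is a return that is not among the echo time scales of Ref. [1].

## IV. Comparison between $QP^1$ and $QP^2$

The mean number of quasiparticles of $H_f$ in the initial state is $\frac18\mathrm{Tr}(\Sigma_0-\Sigma)^2$. Equations (B1) and (B3) give

$$
\langle\mathcal N_f\rangle=\frac{\log L}{\pi^2}\Big[1+\frac{\delta^2}{1+(1+\delta)^2}+o(1)\Big]. \tag{13}
$$

The first term comes from the $J$-quench and the second from the $h$-quench. Their ratio is less than one for every $\lambda>0$, and equals $1/5$ at $\delta=1$.

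The table shows a stronger suppression in the echo. The return of $QP^1$ at $t_1$ is of fourth order in $\delta$, while the returns at $t'$ and $t''$ are of second order. For small $\delta$, the gain at $t''$ is about eleven times that at $t'$. This matches the ordering seen in Ref. [1]: a strong peak at $t''$, a weak one at $t'$, and almost nothing at $t_1$.

## V. Conclusions and discussions

At criticality, the picture of reflected quasiparticles becomes exact at logarithmic order once the fronts carry amplitudes. Each quench rotates a plane of fronts. The entropy measures how this rotation fails to commute with the bipartition, and the echo compares the rotation with its propagated copy. Band curvature fixes the weights (6), which make the revivals incomplete and asymmetric in time.

Three limitations should be stated. First, we have not proved a lower bound on $\mathcal L$ at an individual time, so the revival exponents are exact for $\mathcal L_\mu$ with $\mu>0$ but only bounds for $\mathcal L$. Second, the $o(\log L)$ terms are not evaluated, so comparison with chains of a few hundred sites is qualitative. Third, the ferromagnetic phase is not treated.

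## Appendix A: Wave packets at a single scale

Fix $0<\kappa<1$ and put $\varepsilon=L^{-\kappa}$. Let $\mathcal H$ consist of the square-integrable functions $f(y)$, $y\in\mathbb R$, taking values in some finite-dimensional subspace of the complexified $\mathcal K$. The variable $y$ is the distance travelled past the front position, in units of $1/\varepsilon$.

For $f$ with values in $\mathcal K_x$, set $m_x=2\lfloor xL\rfloor$ and $y=\varepsilon(m-m_x)$, and define

$$
(\mathcal If)_m=\sqrt\varepsilon\begin{cases}
f_+(y)+(-1)^m(R^{-1}f)_-(-y),&m>m_x,\\
(R^{-1}f)_+(y)+(-1)^mf_-(-y),&m\le m_x.
\end{cases} \tag{A1}
$$

Point values mean averages over intervals of length $\varepsilon$, and $\mathcal I$ is extended linearly. On any finite set of fronts, $\mathcal I$ is bounded uniformly in $L$. Moreover $\langle\mathcal If,\mathcal If'\rangle\to\langle f,f'\rangle$, because distinct points are a distance of order $\varepsilon L\to\infty$ apart in $y$, and the cross terms carry $(-1)^m$.

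For uniformly bounded operators, write $B_L\rightsquigarrow B$ if $\|B_L\mathcal If-\mathcal IBf\|\to0$ for all $f$. This relation is preserved by products. It suffices to check it on *regular* vectors $f\otimes v$, where $v\in\mathcal K_x$ and $\hat f\in C_c^\infty(\mathbb R\setminus\{0\})$.

Let $k=-i\partial_y$, let $\theta(y)$ be the step function, and put

$$
\Pi=\operatorname{sgn}k,\qquad W_O=\theta(y)+\theta(-y)O,\qquad \Pi_O=W_O\Pi W_O^*,\qquad \hat Z=\theta(y)Z_++\theta(-y)Z_- .
$$

**Lemma 1.** $Z\rightsquigarrow\hat Z$, $\ \Sigma\rightsquigarrow\Pi$ and $\Sigma_0\rightsquigarrow\Pi_M$.

*Proof.* The first statement is read off from (A1).

The matching equations at a scatterer are nonsingular at $q=0$, because a zero-energy solution with no incoming waves, or with no outgoing waves, vanishes. The exact scattering amplitudes are therefore analytic near $q=0$ and equal $R(x)+O(q)$.

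For regular $f\otimes v$, take the exact solutions of energy $\sin\varepsilon k$ with outgoing amplitudes $v$ at $x$. Superpose them with weight $(\varepsilon/2\pi)^{1/2}\hat f(k)$, and truncate at a small macroscopic distance from $x$. The result is $\mathcal I(f\otimes v)+o(1)$. On this vector, $\mathsf h/\varepsilon$ multiplies $\hat f$ by $\varepsilon^{-1}\sin\varepsilon k$, up to an error $O(L^{-\infty})$. Hence

$$
(\mathsf h/\varepsilon\mp i)^{-1}\rightsquigarrow(k\mp i)^{-1}. \tag{A2}
$$

By the Stone–Weierstrass theorem, $\rho(\mathsf h/\varepsilon)\rightsquigarrow\rho(k)$ for every continuous $\rho$ vanishing at infinity. Choose $\rho$ equal to $1$ on the support of $\hat f$ and to $0$ near the origin. Applying the statement to $\rho$ and to $\rho\cdot\operatorname{sgn}$ gives $\Sigma\rightsquigarrow\Pi$.

The same argument applies to $\mathsf h_0$ with the embedding built from $R^0$. That embedding is $\mathcal IW_M$, which gives the last statement. ∎

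Let $G(x)=2x/[\pi(1+x^2)]$, so that $\operatorname{sgn}x=\int_0^\infty G(x/\omega)\,d\omega/\omega$. Each of the operators

$$
Y=\Delta:=\Sigma_0-\Sigma,\qquad Y=[Z,\Sigma]
$$

then has the form $\int_0^\infty Y(\omega)\,d\omega/\omega$. Here $Y(\omega)$ is obtained by replacing each sign function by $G(\cdot/\omega)$. Define $\hat Y(\omega)$ on $\mathcal H$ in the same way from $\Pi_M-\Pi$ and $[\hat Z,\Pi]$.

**Lemma 2.** The operators $Y(\omega)$ have uniformly bounded rank and norm. The operator $\hat Y(1)$ has finite rank, and $Y(\varepsilon)-\mathcal I\hat Y(1)\mathcal I^*\to0$ in trace norm. The same holds with $(x\mp i)^{-1}$ in place of $G(x)$.

*Proof.* The function $G$ is a combination of $(x\mp i)^{-1}$, and both $\mathsf h-\mathsf h_0$ and $[Z,\mathsf h]$ have a bounded number of nonzero entries. By the resolvent identity, $Y(\varepsilon)$ is a fixed finite combination of terms $|u\rangle\langle u'|$. Each vector is of the form $\sqrt\varepsilon(\mathsf h\mp i\varepsilon)^{-1}e_m$, or the same with $\mathsf h_0$, where $m$ is next to a quenched coupling or to the cut.

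Such a vector consists of waves decaying away from $m$ at rate $\varepsilon(1+o(1))$, up to exponentially small corrections from distant scatterers. Their amplitudes solve the nonsingular matching equations with a fixed source, so they converge. Thus $u=\mathcal I\hat u+o(1)$, where $\hat u=\theta(\pm y)e^{-|y|}\otimes v$ for some $v$.

This proves trace-norm convergence to a finite-rank operator. Its matrix elements are those of $\hat Y(1)$, by (A2), its analogue for $\mathsf h_0$, and $Z\rightsquigarrow\hat Z$. ∎

**Lemma 3.** For regular $f\otimes v$,

$$
U\mathcal I(f\otimes v)=\mathcal I(f_t\otimes\mathcal U_\tau v)+o(1),
$$

where $\hat f_t=e^{-i\Phi}\hat f$ and $\Phi(k)=4s_L\varepsilon k+4t(\sin\varepsilon k-\varepsilon k)$.

*Proof.* Continue each outgoing wave of the exact solution used in Lemma 1 through successive scatterers, with the exact amplitudes. Stop when its path length $\ell$ exceeds $2(\tau+1)L$. The resulting finite sum solves the eigenvalue equation except at the truncation points. These have $\ell\le-cL$ for some $c>0$, or $\ell\ge2(\tau+1)L$.

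Multiply by $(\varepsilon/2\pi)^{1/2}\hat f(k)e^{-4is\sin\varepsilon k}$ and integrate over $k$. At the truncation points, for all $0\le s\le t$, the phase $\varepsilon k\ell-4s\sin\varepsilon k$ has a $k$-derivative of size at least a constant times $\varepsilon L$. Repeated integration by parts bounds the residual by $O(L^{-\infty})$. By Duhamel's formula, the sum follows the true evolution to that accuracy.

The same estimate shows that only $\ell=o(L)$ contributes at $s=0$, and only $\ell=2\tau L+o(L)$ at $s=t$. In the latter case, writing $\ell=2\tau L+y/\varepsilon$ turns the phase into $ky-\Phi(k)$.

Finally, replacing the exact amplitudes by their values at $q=0$, and neglecting the $O(1)$ rounding of lengths, changes each Fourier amplitude by $O(\varepsilon)$. By Plancherel's theorem the error in norm is $o(1)$. What remains is the path sum defining $\mathcal U_\tau$. ∎

We have $\Phi'(k)=4s_L\varepsilon-2t\varepsilon^3k^2(1+o(1))$. Apart from finitely many values of $\kappa$, there are three regimes.

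- **Regime $0$:** $\kappa>\max(\gamma,\frac13)$. Then $\Phi\to0$ on the support of $\hat f$.
- **Regime $+$:** $s_L>0$ and $\frac{1-\gamma}2<\kappa<\gamma$. Then $\Phi'\to+\infty$ there.
- **Regime $-$:** all other $\kappa$. Then $\Phi'\to-\infty$ there.

These sets of $\kappa$ have lengths $p_0$, $p_+$ and $p_-$. In regime $0$, Lemma 3 gives $U\rightsquigarrow\mathcal U_\tau$.

In regimes $\pm$, let $\Lambda=\min|\Phi'|\to\infty$ on the support of $\hat f$, and note that $\Phi''=O(\Lambda)$. One integration by parts gives

$$
f_t(y)=O\big((\Lambda+|y|)^{-1}\big)\qquad\text{for }\pm y\le\Lambda/2 .
$$

So $f_t$ tends weakly to zero and is concentrated in $0<\pm y\ll\varepsilon L$. The second embedding $\mathcal I'=U\mathcal I\,\mathcal U_\tau^{-1}$ is therefore asymptotically orthogonal to $\mathcal I$, and $Z$ acts on it as the constant matrix $Z_\pm$.

Using $\mathcal I\oplus\mathcal I'$ in these two regimes, the limits are:

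| Operator | Regime $0$ | Regimes $\pm$ |
|---|---|---|
| $Z$ | $\hat Z$ | $\hat Z\oplus Z_\pm$ |
| $\Sigma$ | $\Pi$ | $\Pi\oplus\Pi$ |
| $\Sigma_0$ | $\Pi_M$ | $\Pi_M\oplus\Pi$ |
| $\Sigma(t)$ | $\Pi_{M_\tau}$ | $\Pi\oplus\Pi_{M_\tau}$ |

Only two entries need further comment. By Lemma 2 and orthogonality, the resolvents of $\mathsf h_0/\varepsilon$ and $\mathsf h/\varepsilon$ agree asymptotically on every $\mathcal I'f$. The argument following (A2) then shows that $\Sigma_0$ acts there as $\Pi$. In the same way, the resolvents of $U\mathsf h_0U^*/\varepsilon$ and $\mathsf h/\varepsilon$ agree on every $\mathcal If$, so $\Sigma(t)$ acts there as $\Pi$. The remaining entries follow from Lemma 1 and $[U,\Sigma]=0$.

## Appendix B: Entanglement entropy and softened echo

All operators in the last table commute with dilations of $y$. Split $\mathbb R$ into two half-lines and take the unitary Mellin transform in $|y|$. The operators become multiplication by matrices depending on a real variable $\xi$. In particular, the kernel $i/[\pi(y-y')]$ of $\Pi$ gives

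$$
\Pi(\xi)=\begin{pmatrix}\tanh\pi\xi&i\operatorname{sech}\pi\xi\\-i\operatorname{sech}\pi\xi&-\tanh\pi\xi\end{pmatrix}.
$$

Define $\mathbf t(B)=\frac1{2\pi}\int\operatorname{tr}B(\xi)\,d\xi$, and let $\Delta_t=U\Delta U^*=\Sigma(t)-\Sigma$.

**Lemma 4.** Let $B$ be a fixed product of $Z,\Sigma,\Sigma_0,\Sigma(t)$, and let $Y$ be $\Delta$, $\Delta_t$ or $[Z,\Sigma]$. Then $\|Y\|_1=O(\log L)$ and

$$
\frac{\mathrm{Tr}\,BY}{\log L}\to\sum_{j\in\{0,+,-\}}p_j\,\mathbf t(B_jY_j), \tag{B1}
$$

where $B_j$ and $Y_j$ are the limits in regime $j$.

*Proof.* Solving the two-term recursion (2) shows that $\mathsf h^{-1}$ and $\mathsf h_0^{-1}$ have bounded entries, and hence norm $O(L)$. Together with the bound on the rank, this gives

$$
\|Y(\omega)\|_1\le \text{const}\cdot\min(\omega L,\,1,\,1/\omega).
$$

The trace-norm bound follows, and so does

$$
\frac{\mathrm{Tr}\,BY}{\log L}=\int_0^1\mathrm{Tr}\big[B\,Y(L^{-\kappa})\big]\,d\kappa+o(1).
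$$

The integrand is bounded. By Lemma 2 and the table, it converges in regime $j$ to $\mathrm{Tr}[B_jY_j(1)]$. For $\Delta_t$ we use Lemma 2 conjugated by $U$.

The operators $Y_j(\omega)$ are dilates of the finite-rank operator $Y_j(1)$. In the Mellin representation, dilation multiplies its kernel $Y_j(1;\xi,\xi')$ by $\omega^{\pm i(\xi-\xi')}$. Integrating over $d\omega/\omega$ shows that the symbol of $Y_j$ is $2\pi Y_j(1;\xi,\xi)$. Hence $\mathrm{Tr}[B_jY_j(1)]=\mathbf t(B_jY_j)$, and dominated convergence finishes the proof. ∎

*Proof of Theorem 1.* Since $2\mathcal C=[Z,\Sigma]+[Z,\Delta_t]$, we have $\|\mathcal C\|_1=O(\log L)$. Lemma 4 applies to $P(\mathcal C^*\mathcal C)$ for every polynomial $P$ with $P(0)=0$.

The function $E(x)/\sqrt x$ is continuous on $[0,1]$ and vanishes at $0$. So for any $\eta>0$ there is such a polynomial with $|E(x)-P(x)|\le\eta\sqrt x$. The resulting error in the trace is at most $\eta\|\mathcal C\|_1$. The corresponding error in $\mathbf t$ is $O(\eta)$, by (B2) below. Thus (B1) extends to $E(\mathcal C^*\mathcal C)$.

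Each direct summand in the table is a pair of the form $\big(\theta(y)X+\theta(-y)X',\ \Pi_O\big)$. Conjugation by $W_O$ replaces $\Pi_O$ by $\Pi$ and $X'$ by $O^{-1}X'O$. Multiplying the matrices then gives

$$
(\mathcal C^*\mathcal C)(\xi)=\operatorname{sech}^2(\pi\xi)\,(D^2\oplus D^2),\qquad D=\tfrac12(X-O^{-1}X'O). \tag{B2}
$$

By (3) and (7), the summand contributes $\operatorname{tr}F(D)$. Regime $0$ gives $C_0$, and the two summands in regimes $\pm$ give the two terms of $C_\pm$. ∎

*Proof of Theorem 2(a,b).* We have $2\Xi=\Delta-\Delta_t$. For $\mu>0$, the function $x^{-1}\log[1-(1-\mu^2)x]$ is continuous on $[0,1]$. Polynomial approximation therefore extends (B1) to the logarithm of (4).

A pair $(\Pi_{O_1},\Pi_{O_2})$ is unitarily equivalent to $(\Pi,\Pi_O)$ with $O=O_1^{-1}O_2$. For this pair,

$$
\Xi^2(\xi)=\tfrac14\operatorname{sech}^2(\pi\xi)\,\big(|1-O|^2\oplus|1-O|^2\big). \tag{B3}
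$$

The eigenvalues of $\frac14|1-O|^2$ are $\sin^2(\vartheta_j/2)$. Expanding in powers of $z$ gives

$$
\int_{-\infty}^\infty\log(1-z^2\operatorname{sech}^2\pi\xi)\,d\xi=-\frac2\pi\arcsin^2z .
$$

So the pair contributes $a_\mu(O)$ to $-\log\mathcal L_\mu/\log L$. Regime $0$ gives $a_\mu(M^{-1}M_\tau)$, and regimes $\pm$ give $a_\mu(M)+a_\mu(M_\tau)=2a_\mu(M)$. This proves (a).

Part (b) follows from $\mathcal L\le\mathcal L_\mu$, by letting $\mu\to0$ after $L\to\infty$. ∎

## Appendix C: Loschmidt echo at typical times

**Lemma 5.** For fixed $\delta\ge0$, the norm $\frac12\|\Delta\|$ stays below $1$ uniformly in $L$.

*Proof.* Rephase the even sites by $i$ and order the odd sites first. Then

$$
\mathsf h=\begin{pmatrix}0&b\\b^T&0\end{pmatrix},\qquad 2(bz)_n=h_nz_n-J_{n-1}z_{n-1}.
$$

Let $\sigma$ exchange the two blocks. Then $\{\sigma,\mathsf h\}=(b+b^T)\oplus(b+b^T)$, and

$$
\langle z,(b+b^T)z\rangle\ge\sum_n\Big(h_n-\frac{J_{n-1}+J_n}2\Big)|z_n|^2 .
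$$

Let $Q_1$ and $Q_2$ project on the two Majorana sites of the quenched field and of the quenched bond. The last inequality gives

$$
\{\sigma,\mathsf h\}\ge\delta Q_1,\qquad \{\sigma,\mathsf h_0\}\ge\tfrac12Q_2 .
$$

Take unit vectors with $\Sigma u=u$ and $\Sigma_0v=-v$. For $y\ge0$ put $u(y)=e^{-y\mathsf h}u$ and $v(y)=e^{y\mathsf h_0}v$, and let $\|\cdot\|_2$ denote the $L^2(dy)$ norm. Differentiating $\langle u(y),\sigma u(y)\rangle$ and $\langle v(y),\sigma v(y)\rangle$ and integrating over $y$ gives

$$
\delta\|Q_1u\|_2^2+\tfrac12\|Q_2v\|_2^2\le\langle u,\sigma u\rangle-\langle v,\sigma v\rangle\le2\|u-v\|. \tag{C1}
$$

Differentiating $\langle v(y),u(y)\rangle$ gives

$$
|\langle v,u\rangle|\le\tfrac\delta2\|Q_1v\|_2\|Q_1u\|_2+\tfrac12\|Q_2v\|_2\|Q_2u\|_2. \tag{C2}
$$

We next show that $\|Q_1v\|_2$ and $\|Q_2u\|_2$ are bounded. A uniform open chain with an even number $n$ of sites has eigenvalues $\cos\frac{\pi j}{n+1}$, each with weight at most $2/(n+1)$ on any site. Hence $\langle e_m,\omega(\mathsf h^2+\omega^2)^{-1}e_m\rangle$ is bounded for that chain, uniformly in $n$, $m$ and $\omega>0$. This covers $\mathsf h_0$.

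By Cramer's rule, the same quantity is in general a ratio of polynomials in $\omega$ and the $w_m^2$. These polynomials have nonnegative coefficients and degree at most one in each $w_m^2$. The field defect therefore changes the bound by at most a factor $\lambda^2$.

It follows that the spectral measure at any site gives mass $O(\omega)$ to $[-\omega,\omega]$. The map $u\mapsto\langle e_m,u(y)\rangle$, composed with its adjoint, thus has a positive kernel bounded by $\text{const}/(y+y')$. Hilbert's inequality shows that the map is bounded. The same holds for $v$.

Equations (C1) and (C2) now give

$$
|\langle v,u\rangle|\le\text{const}\cdot\|u-v\|^{1/2}.
$$

So $\langle v,u\rangle$ cannot approach $1$. The supremum of $|\langle v,u\rangle|$ equals $\frac12\|\Delta\|$, because complex conjugation in the original basis reverses both $\Sigma$ and $\Sigma_0$. ∎

*Proof of Theorem 2(c).* Let $|\Omega\rangle$ be the ground state of $H_f$, with energy $E_f$. By Lemma 5, the polynomial approximation of Appendix B applies at $\mu=0$ to the pair $(\Sigma_0,\Sigma)$. Hence

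$$
|\langle\Omega|\psi_0\rangle|^2=\det(1-\Delta^2/4)^{1/4}=L^{-\bar\alpha/2+o(1)}.
$$

The function $\mathcal G(\tau)=\langle\psi_0|e^{-i\tau L(H_f-E_f)/2}|\psi_0\rangle$ is analytic and bounded by $1$ in the lower half-plane. It satisfies $\mathcal G(-i)\ge|\langle\Omega|\psi_0\rangle|^2$.

Put $\phi_L(\tau)=-\log|\mathcal G(\tau)|^2/\log L$, which is nonnegative and even in $\tau$. The Poisson–Jensen inequality gives

$$
\int_{-\infty}^\infty\phi_L(\tau)\,\frac{d\tau}{\pi(1+\tau^2)}\le\bar\alpha+o(1). \tag{C3}
$$

By part (b), $\liminf\phi_L(\tau)\ge\bar\alpha$ outside a discrete set of $\tau$. Dominated convergence then shows that the positive part of $\bar\alpha-\phi_L$ has vanishing integral against the weight in (C3). By (C3) itself, so does the negative part. This proves (9). ∎
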